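\documentclass[11pt,runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,booktabs,hyperref}
\newcommand{\items}{\mathcal{M}}
\newcommand{\sold}{\mathcal{S}}
\newcommand{\MMS}{\mathrm{MMS}}

\begin{document}

\title{A Short Proof of the Maximin Share Guarantee\\ with Optional Selling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to $n$ agents with additive
valuations, when any good may instead be sold at its market price and the money
divided. Feige and Gafni proved that every agent can be given $\frac23$ of her
maximin share (MMS), and $\frac34$ of it when $n=3$. We derive both bounds from
one short argument, which gives the ratio $\frac{2n}{3n-1}$ for every $n$. The
algorithm is bag filling on a picking order in which the market also takes
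turns. It further yields exact $\frac23$-MMS allocations in polynomial time.
\end{abstract}

\section{Introduction and Preliminaries}

Heirs who cannot share a painting can still share the money that it fetches.
Feige and Gafni~\cite{FG} added this option to the standard model of fair
allocation of indivisible goods. The option raises what each agent may fairly
demand, and it creates a new conflict: one heir may need the painting sold,
while another values it far above its price. Their main approximation theorem
says that all demands can nevertheless be met up to a factor of $\frac23$. Its
proof is long, and the purpose of this note is to give a short one.

\subsection{The Fairness Notion}

There are $n$ agents and a finite set $\items$ of goods. Good $g$ has a price
$p(g)\ge0$ and a value $v_i(g)\ge0$ to agent $i$. Prices and values are additive
over sets. An \emph{outcome} $(\sold,A,P)$ consists of a set $\sold$ of sold
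goods, disjoint bundles $A_1,\dots,A_n\subseteq\items\setminus\sold$, and
payments $P_1,\dots,P_n\ge0$ with $\sum_jP_j\le p(\sold)$. Agent $i$ has utility
$v_i(A_i)+P_i$. Leftover goods and money can be handed out without harming
anyone, so we allow outcomes to be partial.

\begin{definition}[\cite{FG}]
The \emph{maximin share} of agent $i$ is
\[
\MMS_i=\max_{(\sold,A,P)}\ \min_{1\le j\le n}\bigl(v_i(A_j)+P_j\bigr).
\]
A \emph{$\rho$-MMS allocation} is an outcome in which every agent $i$ has
utility at least $\rho\cdot\MMS_i$.
\end{definition}

An agent who is given a good may sell it and keep the money. Hence replacing
$v_i(g)$ by $\max\{v_i(g),p(g)\}$ changes neither the shares nor the utilities
that can be guaranteed. We assume throughout that $v_i(g)\ge p(g)$.

\subsection{Our Results}

Theorem~3 of~\cite{FG} asserts that $\frac23$-MMS allocations exist for
$n\ge4$, and that $\frac34$-MMS allocations exist for $n=3$. We prove the
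following.

\begin{theorem}\label{thm:main}
Every instance with $n$ agents has a $\frac{2n}{3n-1}$-MMS allocation.
\end{theorem}

The ratio equals $\frac34$ for $n=3$ and exceeds $\frac23$ for every $n$, so
Theorem~\ref{thm:main} implies both parts of their theorem.

The proof in~\cite{FG} follows the Lone Divider method. It classifies the losses
of a waiting agent into four types, transforms her MMS partition into a
canonical partition in every round, and applies a modified Hall matching. Three
agents require a separate argument, which relies on an exact MMS theorem for two
agents. Our proof needs none of these components and invokes no earlier result.
It has three ingredients.
\begin{enumerate}
\item Agents receive turns in a picking order, and so does the market, which
always picks the most expensive good.
\item In the main phase a sale always serves two agents at once. If only one
agent is eager for a sale, she gets priority for the next bag instead.
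\item The analysis counts total value, and if that fails, it counts a truncated
value. The MMS partition is never rearranged.
\end{enumerate}
Section~\ref{sec:overview} gives an overview, and Appendix~\ref{app:proof}
contains the entire proof.

The algorithm needs only a numerical target for each agent. This has a
computational consequence, proved in Appendix~\ref{app:poly}. The corresponding
result in~\cite{FG} is a PTAS with ratio $\frac23-\epsilon$.

\begin{proposition}\label{prop:poly}
For rational prices and values, a $\frac23$-MMS allocation can be computed in
polynomial time.
\end{proposition}

\section{Related Work}

Table~\ref{tab:results} places our bounds next to those of~\cite{FG}, the closest
earlier work. Our first phase is essentially their preliminary phase. Treating
unspent proceeds as a new good is also their idea, from their algorithm for the
truncated proportional share.

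\begin{table}
\centering
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lccc}
\toprule
 & $n=3$ & $n\ge4$ & Polynomial time, general $n$\\
\midrule
Feige and Gafni~\cite{FG} & $\frac34$ & $\frac23$ & $\frac23-\epsilon$\\
This note & $\frac34$ & $\frac{2n}{3n-1}$ & $\frac23$\\
\bottomrule
\end{tabular}
\medskip
\caption{MMS ratios with selling. For $n=2$ the full MMS is
attainable~\cite{FG}.}
\label{tab:results}
\end{table}

When all prices are zero, the model is the usual one of indivisible goods. There
the MMS is due to Budish~\cite{Budish}, and the ratio $\frac23$ to Kurokawa,
Procaccia and Wang~\cite{KPW}. Bouveret and Lema\^itre~\cite{BL} used picking
orders to reduce to instances in which all agents rank the goods alike. Building
on this, Barman and Krishnamurthy~\cite{BK} obtained the ratio $\frac{2n}{3n-1}$.
Garg, McGlaughlin and Taki~\cite{GMT} gave a simple proof of $\frac23$ that pairs
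goods of middle rank and fills bags seeded with large goods. Our bag rounds
follow their approach. Reweighting items to bound the number of bags is a
familiar technique from bin packing.

In the model of subjective divisibility, agents disagree on which goods retain
value when cut, and there are no prices. Bei, Ding, Li and Wang~\cite{BDLW}
proved a ratio of $\frac59$ there, and Feige~\cite{Feige} improved it to
$\frac35$. Both papers let two agents share one good and take one more good each,
and our sale round is a step of this kind. It is noted in~\cite{BDLW} that
sorting the goods loses track of which ones an agent can divide. Selling raises a
similar obstacle, which we discuss next.

\section{Overview of the Proof}\label{sec:overview}

We sort every valuation, and separately the prices, in decreasing order. Any
outcome for the sorted instance can be realized in the original one through a
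picking order. However, sorting may lower the MMS.

\begin{example}
Let $n=2$, and let the (value, price) pairs of an agent be $(3,0),(3,0),(2,2)$.
Her MMS is $4$. After sorting, the pairs are $(3,2),(3,0),(2,0)$, and her MMS is
$\frac72$.
\end{example}

We therefore run the algorithm on the sorted instance but compare it with the
original MMS partition. We use that partition only to bound sums over goods, and
sorting does not change such sums.

Suppose that agent $i$ is never served, and scale her target to $1$. The goods
are then worth at least $1+\frac32(n-1)$ to her, so she can afford a loss of
$\frac32$ for each other agent. After a preliminary phase, every good is worth
less than $1$ to her. Using three goods to serve two agents is then affordable,
however low the price at which one of them is sold. A bag filled in decreasing
order is also affordable, unless it is a pair of large goods.

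If such a pair goes to someone else, the priority rule shows that the market has
already taken a turn for each good of price above $\frac12$. We then count again,
with large goods discounted to about $\frac12$ each. In this count each part of
her MMS partition supplies about $1$, and each served agent consumes at most $1$.
Goods that she intended to sell may be split among several parts, so discounting
them is an extra loss. This loss is exactly offset by the discounts on the goods
that the algorithm sold.

\section{Discussion}

We do not know whether $\frac34$-MMS allocations with selling exist for every
$n$. Our argument relies on all agents facing the same prices, since this is what
lets a single picker represent the market. It therefore does not apply as it
stands to subjective divisibility.

\subsection*{LLM Usage Disclosure}

This note was written by an AI system. Its proofs have not been formally
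verified.

\begin{thebibliography}{9}
\bibitem{BK} Barman, S., Krishnamurthy, S.K.: Approximation algorithms for
maximin fair division. ACM Trans. Econ. Comput. 8(1) (2020)
\bibitem{BDLW} Bei, X., Ding, K., Li, B., Wang, F.: Approximate maximin share
with subjective divisibility: Beating the 1/2 barrier. arXiv:2606.13057 (2026)
\bibitem{BL} Bouveret, S., Lema\^itre, M.: Characterizing conflicts in fair
division of indivisible goods using a scale of criteria. Auton. Agents
Multi-Agent Syst. 30(2) (2016)
\bibitem{Budish} Budish, E.: The combinatorial assignment problem: Approximate
competitive equilibrium from equal incomes. J. Polit. Econ. 119(6) (2011)
\bibitem{Feige} Feige, U.: A lone divider allocation algorithm with subjective
divisibility. arXiv:2608.26801 (2026)
\bibitem{FG} Feige, U., Gafni, Y.: Fair allocation with optional selling.
arXiv:2608.24600 (2026)
\bibitem{GMT} Garg, J., McGlaughlin, P., Taki, S.: Approximating maximin share
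allocations. In: SOSA 2019. OASIcs, vol.~69, pp. 20:1--20:11 (2019)
\bibitem{KPW} Kurokawa, D., Procaccia, A.D., Wang, J.: Fair enough: Guaranteeing
approximate maximin shares. J. ACM 65(2) (2018)
\end{thebibliography}

\appendix

\section{Full Proof of \texorpdfstring{$\frac{2n}{3n-1}$}{2n/(3n-1)}-MMS
Approximation}\label{app:proof}

The algorithm takes a target $t_j\ge0$ for each agent $j$. Theorem~\ref{thm:main}
is the case $t_j=\frac{2n}{3n-1}\MMS_j$ of the following statement.

\begin{theorem}\label{thm:targets}
For any targets, the algorithm below gives utility at least $t_i$ to every agent
$i$ with $t_i\le\frac{2n}{3n-1}\MMS_i$.
\end{theorem}

\subsection{The Algorithm}

An agent is \emph{active} until one of the steps below \emph{serves} her, by
giving her at least her target.

\medskip\noindent\textbf{Phase 1: large goods.}
While $v_j(g)\ge t_j$ for some active agent $j$ and remaining good $g$, let
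$\ell$ be an active agent of smallest target.
\begin{itemize}
\item If $p(g)\ge t_\ell$, sell $g$ and pay $t_\ell$ to $\ell$. The unspent money
becomes a \emph{voucher}, a new good whose price and value to every agent are
$p(g)-t_\ell$.
\item Otherwise, give $g$ to $j$.
\end{itemize}
At the end of this phase, let $R$ be the set of remaining goods, including
vouchers, and let $n'$ be the number of active agents.

\medskip\noindent\textbf{Phase 2: tickets.}
We now allocate \emph{tickets} $1,2,3,\dots$ in place of goods. For ticket $r$,
let $v_j(r)$ be the $r$th largest value that $j$ has for a good of $R$, and let
$p(r)$ be the $r$th largest price in $R$. Both are $0$ if $r>|R|$. Tickets
$1,\dots,n'$ are \emph{seeds}, and the others are \emph{fillers}. Serving an agent
will use up one seed, so there are always as many seeds left as active agents.

While some agent is active, perform a round. Let $f$ and $x$ be the first and the
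last remaining seed, and let $y_1<y_2<\cdots$ be the remaining fillers. Call an
active agent $j$ \emph{eager} if
\[
v_j(x)+v_j(y_1)+p(f)\ge 2t_j .
\]
\begin{itemize}
\item \emph{Sale round.} If at least two agents are eager, choose two of them.
Sell $f$, give $x$ to one and $y_1$ to the other, and use the money $p(f)$ to
bring both up to their targets.
\item \emph{Bag round.} Otherwise, take the smallest $h\ge0$ for which the
\emph{bag} $\{x,y_1,\dots,y_h\}$ meets the target of some active agent. Give the
bag to such an agent, choosing the eager agent if she is one of them. If there is
no such $h$, Phase~2 \emph{halts}.
\end{itemize}

A sale round can always be carried out. At least two seeds remain, so $f\ne x$.
For the chosen agents $j,j'$, the deficits $d_j(r)=t_j-v_j(r)$ and
$d_{j'}(r)=t_{j'}-v_{j'}(r)$ are nonnegative by Phase~1. Since both agents are
eager,
\[
\bigl(d_j(x)+d_{j'}(y_1)\bigr)+\bigl(d_j(y_1)+d_{j'}(x)\bigr)\le2p(f).
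\]
So one of the two ways to assign $x$ and $y_1$ needs at most $p(f)$ in payments.

\medskip\noindent\textbf{Phase 3: picking.}
Go through $r=1,\dots,|R|$, skipping unused tickets. If agent $j$ holds ticket
$r$, she takes her most valuable remaining good. If ticket $r$ was sold, the most
expensive remaining good is sold. At most $r-1$ goods of $R$ are gone at that
point, so the agent gains at least $v_j(r)$, or the sale raises at least $p(r)$.
Thus all payments are covered, and every served agent reaches her target.

\subsection{Proof of Theorem~\ref{thm:targets}}

Suppose that an agent $i$ with $0<t_i\le\frac{2n}{3n-1}\MMS_i$ is never served.
Scale all values, prices and targets so that $t_i=1$, and write $v=v_i$. From now
on, ``value'' means value to $i$. Fix an outcome $(\sold,A,P)$ with
\[
v(A_j)+P_j\ \ge\ \mu:=\frac{3n-1}{2n}\qquad\text{for all }j.
\]
Call the goods of $\sold$ and all vouchers \emph{liquid}.

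Phase~2 halts after $b$ bag rounds and $s$ sale rounds, with $k\ge1$ agents still
active, so $n'=b+2s+k$. Seeds are sold from the front and given away from the
back. Hence tickets $1,\dots,s$ were sold, and seeds $s+1,\dots,s+k$ remain. By
Phase~1, every good of $R$, and so every ticket, has value less than $1$. By the
halting rule, the last remaining seed and all remaining fillers together have
value less than $1$. Therefore
\begin{equation}\label{eq:left}
\text{the unused tickets have total value less than }k.
\end{equation}

The first lemma accounts for Phase~1.

\begin{lemma}\label{lem:supply}
Let $\lambda\ge1$ and $\varphi:[0,\infty)\to[0,\lambda]$. Give a good $g$ the
weight $p(g)$ if it is liquid, and $\varphi(v(g))$ otherwise. Then the weight of
$R$ is at least
\[
\sum_{j=1}^nW_j-\lambda(n-n'),\qquad\text{where}\quad
W_j=P_j+\sum_{g\in A_j}\varphi(v(g)).
\]
\end{lemma}

\begin{proof}
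The initial weight is at least $\sum_jW_j$, because $p(\sold)\ge\sum_jP_j$.
Phase~1 has $n-n'$ steps, and in each of them $t_\ell\le t_i=1$. A step on a
non-liquid good loses weight at most $\lambda$. A step on a liquid good $g$ loses
$t_\ell$ if $g$ is sold, and $p(g)<t_\ell$ otherwise. \qed
\end{proof}

Call a bag \emph{heavy} if its value exceeds $\frac32$. The second lemma describes
a run in which a heavy bag is given away.

\begin{lemma}\label{lem:heavy}
If some allocated bag is heavy, then:
\begin{enumerate}
\item[(a)] $v(s+1)>\frac34$;
\item[(b)] at most $s$ goods of $R$ have price above $\frac12$;
\item[(c)] every allocated bag $B$ satisfies
$\sum_{r\in B}\min\{v(r),\frac12\}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an allocated bag $\{x,y_1,\dots,y_h\}$ with $h\ge2$. Since $h$ is minimal
and $v(y_1)\le v(x)$,
\begin{equation}\label{eq:long}
v(x)+v(y_1)+\dots+v(y_{h-1})<1
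\qquad\text{and}\qquad v(y_h)\le v(y_1)<\tfrac12 .
\end{equation}
Such a bag is not heavy, and neither is a single ticket. So the heavy bag consists
of a seed $x^*$ and one filler $y^*$. As $v(y^*)\le v(x^*)<1$, we have
$v(x^*)>\frac34$ and $v(y^*)>\frac12$. Since $s+1<x^*$, this gives (a).

Agent $i$ was not eager in the round of the heavy bag. Otherwise she would have
been the only eager agent, and would have received it. So the first seed $f$ of
that round has $p(f)<2-\frac32=\frac12$. Since $f\le s+1$, we get
$p(s+1)<\frac12$, which gives (b).

Part (c) is clear for bags of at most two tickets. A bag with $h\ge2$ has
$v(y_1)<\frac12<v(y^*)$, so it was formed after the heavy bag. Its seed therefore
has $v(x)\ge v(x^*)>\frac34$. By~\eqref{eq:long}, the fillers $y_1,\dots,y_{h-1}$
have total value below $\frac14$, and so $v(y_h)\le v(y_1)<\frac14$. Thus the
fillers contribute less than $\frac12$ to the sum, and the seed contributes
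$\frac12$. \qed
\end{proof}

We now reach a contradiction in each of two cases.

\medskip\noindent\textbf{Case 1: no allocated bag is heavy.}
Apply Lemma~\ref{lem:supply} with $\varphi(u)=\min\{u,\frac32\}$ and
$\lambda=\frac32$. Every $W_j$ is at least $\mu$, since $\mu<\frac32$. No good has
weight above its value, so
\[
v(R)\ \ge\ n\mu-\tfrac32(n-n')\ =\ \tfrac32n'-\tfrac12 .
\]
But $v(R)$ is also the total value of the tickets. A bag round uses value at most
$\frac32$, and a sale round uses three tickets, each of value less than $1$.
With~\eqref{eq:left},
\[
v(R)\ <\ \tfrac32b+3s+k\ =\ \tfrac32n'-\tfrac k2\ \le\ \tfrac32n'-\tfrac12 ,
\]
a contradiction.

\medskip\noindent\textbf{Case 2: some allocated bag is heavy.}
Let $z=v(s+1)$ and $\alpha=z-\frac12$. By Lemma~\ref{lem:heavy}(a),
$0<\alpha<\frac12$. Define
\[
\varphi(u)=
\begin{cases}
\min\{u,\frac12\} & \text{if } u\le z,\\
u-\alpha & \text{if } z\le u<1,\\
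1 & \text{if } u\ge1.
\end{cases}
\]
This function is nondecreasing, and $u-\alpha\le\varphi(u)\le u$ for $u<1$. We
bound
\[
\Phi:=\sum_{g\in R}\varphi(v(g))=\sum_{r\ge1}\varphi(v(r))
\]
from below using goods, and from above using tickets.

\emph{Goods.} If $A_j$ contains a good of value at least $1$, or two goods of
value above $\frac12$, then $W_j\ge1$. Otherwise $\varphi$ lowers the value of at
most one good of $A_j$, by at most $\alpha$, and $W_j\ge\mu-\alpha$. Since
$n(\mu-\alpha)=n-\alpha+(n-1)(\frac12-\alpha)$, we obtain
\[
\sum_jW_j\ \ge\ n\cdot\min\{1,\mu-\alpha\}\ \ge\ n-\alpha .
\]
By Lemma~\ref{lem:supply} with $\lambda=1$, the weight of $R$ is at least
$n'-\alpha$. A non-liquid good of $R$ contributes exactly its weight to $\Phi$. A
liquid good $g\in R$ contributes $\varphi(v(g))\ge\varphi(p(g))$. This last
quantity equals its weight $p(g)$ if $p(g)\le\frac12$, and is at least
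$p(g)-\alpha$ otherwise. By Lemma~\ref{lem:heavy}(b),
\begin{equation}\label{eq:lower}
\Phi\ \ge\ n'-(s+1)\alpha .
\end{equation}

\emph{Tickets.} Each of the tickets $r=1,\dots,s+1$ contributes $v(r)-\alpha$ to
$\Phi$. Every later ticket, and in particular every ticket given to an agent,
contributes $\min\{v(r),\frac12\}$. Hence a bag contributes at most $1$, by
Lemma~\ref{lem:heavy}(c). A sale round contributes less than
$(1-\alpha)+\frac12+\frac12$. The unused tickets include $s+1$, so
by~\eqref{eq:left} they contribute less than $k-\alpha$. Altogether,
\[
\Phi\ <\ b+s(2-\alpha)+k-\alpha\ =\ n'-(s+1)\alpha ,
\]
contradicting~\eqref{eq:lower}. This proves Theorem~\ref{thm:targets}, and with it
Theorem~\ref{thm:main}. \qed

\section{Polynomial-Time Computation}\label{app:poly}

We prove Proposition~\ref{prop:poly} by the standard device of lowering the target
of an agent who fails to reach it.

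We have $\MMS_i=0$ exactly when all prices are zero and agent $i$ values fewer than
$n$ goods positively. Give such agents the target $0$. Every other agent has
$\delta/n\le\MMS_i\le v_i(\items)$, where $\delta$ is the smallest positive price
or value. Give her the initial target $v_i(\items)$.

Run the algorithm. If some agent $i$ falls short of her target, multiply that
target by $\frac{3n-1}{3n}$ and start again. By Theorem~\ref{thm:targets}, her old
target exceeded $\frac{2n}{3n-1}\MMS_i$, so her new one exceeds $\frac23\MMS_i$.
Consequently her target is lowered only $O(n\log(2n\,v_i(\items)/\delta))$ times,
and all numbers have polynomial length. Each run takes polynomial time, and the
last run outputs a $\frac23$-MMS allocation. \qed

\end{document}
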